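\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Two weight inequality for the Laplace transform]{Two weight inequality for the Laplace transform and totally positive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for $1<p\le q<\infty$ and arbitrary weights $\nu$ and $\eta$ on $(0,\infty)$, the Laplace transform is bounded from $L^p_\nu$ to $L^q_\eta$ exactly when
    $$
    \sup_{a,b>0}e^{ab}\left(\int_a^\infty e^{-qbx}\eta(x)\,dx\right)^{\frac1q}
    \left(\int_0^b e^{-p'ay}\nu(y)^{1-p'}\,dy\right)^{\frac1{p'}}<\infty,
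    $$
and that this supremum is comparable to the norm. The result is a case of a theorem for arbitrary measures and all kernels that are totally positive of order two up to a constant. These include the kernels of Oinarov, all log-concave convolution kernels and the heat kernels of one-dimensional diffusions. The range $0<q<p$ is settled as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ and $Y$ be intervals of the real line, carrying $\sigma$-finite positive Borel measures $\eta$ and $\sigma$, respectively. By a kernel we mean a Borel function $K:X\times Y\to[0,\infty)$ that is bounded on compact sets. It induces the operator
    $$
    T(f)(x)=\int_Y K(x,y)f(y)\,d\sigma(y),\quad x\in X,
    $$
whose adjoint is
    $$
    T^\star(g)(y)=\int_X K(x,y)g(x)\,d\eta(x),\quad y\in Y.
    $$
For $1<p<\infty$ and $0<q<\infty$, let $\|T\|$ be the least $C\in[0,\infty]$ such that
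    \begin{equation}\label{eq:twoweight}
    \|T(f)\|_{L^q_\eta}\le C\|f\|_{L^p_\sigma},\quad f\ge0.
    \end{equation}
If $K(x,y)=e^{-xy}$, $d\eta=\eta(x)\,dx$ and $d\sigma=\nu(y)^{1-p'}dy$, then \eqref{eq:twoweight} says that the Laplace transform
    $$
    \LL(f)(x)=\int_0^\infty e^{-xy}f(y)\,dy,\quad x>0,
    $$
is bounded from $L^p_\nu$ to $L^q_\eta$. Our aim is to describe all pairs of weights with this property, and more generally to characterize \eqref{eq:twoweight} for a class of kernels defined by a four-point inequality.

Conditions of Muckenhoupt type are known to characterize \eqref{eq:twoweight} for the Hardy operator \cite{Bradley,Mazya,Muck}, the Stieltjes transform \cite{Andersen}, Volterra operators whose kernels satisfy Oinarov's condition \cite{BK,Oinarov,Stepanov}, and operators with two variable limits of integration \cite{HS,SU}. The Laplace transform has been missing from this list. Andersen and Heinig \cite{AH} gave sufficient conditions. Bloom \cite{Bloom} obtained one necessary and one sufficient condition, which do not match in general; see \cite{GLT} for later work. Characterizations are available for restricted classes of weights, for instance when the target space is unweighted \cite{Ushakova}, where the case $p=q=2$ goes back to Widom's work on positive Hankel operators \cite{Widom}. As far as we know, no criterion valid for all pairs of weights has been found. It is natural to cut the kernel along the hyperbola $xy=1$ and compare $\LL$ with a Hardy operator, but general weights move the mass away from this curve. For example, if $\eta(x)=e^{2q\sqrt{x}}$ and $y$ is small, then $e^{-qxy}\eta(x)$ is concentrated near $x=y^{-2}$.

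For $\Lambda\ge1$, we write $K\in\TP_\Lambda$ if
    \begin{equation}\label{eq:TP}
    K(x,y')K(x',y)\le\Lambda K(x,y)K(x',y'),\quad x\le x',\quad y\le y'.
    \end{equation}
The class $\TP_1$ consists of the kernels that are totally positive of order two \cite{Karlin}. It contains $e^{xy}$, the Stieltjes kernels $(x+y)^{-\lambda}$ with $\lambda>0$, the indicators of the sets $\{a(x)\le y\le b(x)\}$ with $a$ and $b$ increasing, the kernels $k(x-y)$ with $k$ log-concave, and the transition densities of one-dimensional diffusions \cite{KM}. Oinarov's condition requires that $K(x,y)=0$ for $y>x$ and
    $$
    D^{-1}K(x,y)\le K(x,z)+K(z,y)\le DK(x,y),\quad y\le z\le x,
    $$
with some $D\ge1$. Such a kernel belongs to $\TP_{2D^3}$. Indeed, only the case $y\le y'\le x\le x'$ matters, and then $K(x',y)\le D(K(x',y')+K(y',y))$, $K(y',y)\le DK(x,y)$ and $K(x,y')\le D\min\{K(x,y),K(x',y')\}$.

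Put $U(y)=\|K(\cdot,y)\|_{L^q_\eta}$ and $Y_0=\{y\in Y:0<U(y)<\infty\}$. For $y\in Y_0$, define
    $$
    u_y=\frac{K(\cdot,y)}{U(y)}\quad\text{and, if $q>1$,}\quad
    N(y)=\left\|T^\star\left(u_y^{q-1}\right)\right\|_{L^{p'}_\sigma}.
    $$
Our first result shows that one condition of Muckenhoupt type, or one family of test functions for the adjoint, decides the matter when $p\le q$.

\begin{theorem}\label{th:main}
Let $1<p\le q<\infty$ and $K\in\TP_\Lambda$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $T:L^p_\sigma\to L^q_\eta$ is bounded;
\item[(ii)] the quantity
    $$
    M=\sup_{K(a,b)>0}\frac1{K(a,b)}
    \left(\int_{x\ge a}K(x,b)^q\,d\eta(x)\right)^{\frac1q}
    \left(\int_{y\ge b}K(a,y)^{p'}\,d\sigma(y)\right)^{\frac1{p'}}
    $$
is finite;
\item[(iii)] $U<\infty$ $\sigma$-almost everywhere and $\sup_{y\in Y_0}N(y)<\infty$.
\end{itemize}
In this case $\|T\|\asymp M\asymp\sup_{y\in Y_0}N(y)$, with constants depending only on $p$, $q$ and $\Lambda$.
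\end{theorem}

For the Hardy operator, (ii) is the condition of Muckenhoupt and Bradley. The hypothesis on the kernel cannot be weakened. Namely, if $K>0$ and $M\le\Lambda\|T\|$ for all pairs of measures, then the choice $\eta=\delta_{x'}$, $\sigma=\delta_{y'}$ and $(a,b)=(x,y)$ gives \eqref{eq:TP}.

A related condition of Muckenhoupt type appears in the work of Korhonen, Pel\'aez and R\"atty\"a \cite{KPR} on the Bergman projections induced by a regular radial weight $\omega$. There, integration over circles leaves a kernel comparable to $\min\{\widehat\omega(r)^{-1},\widehat\omega(s)^{-1}\}$, where $\widehat\omega(r)=\int_r^1\omega$, and this minimum is in $\TP_1$. They obtain the upper bound by cutting at the diagonal and using the geometric decay of tail integrals, which is one of their hypotheses on the weights. They bound the projection from below by applying its adjoint to monomials. Our functions $u_y^{q-1}$ play a role similar to that of the monomials, and for the Laplace transform they are multiples of powers of $e^{-x}$. In our setting no regularity has to be assumed. The inequality \eqref{eq:TP} alone forces the tails of the probability measures
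    $$
    d\pi_y=u_y^q\,d\eta,\quad y\in Y_0,
    $$
to decay geometrically, once distance is measured along a grid adapted to $\eta$.

When $q<p$, the same test functions give an integral condition in the spirit of Maz'ya's criterion for the Hardy operator \cite{Mazya}. From now on $\frac1r=\max\{\frac1q-\frac1p,0\}$.

\begin{theorem}\label{th:upper}
Let $1<q<p<\infty$ and $K\in\TP_\Lambda$. Then $T:L^p_\sigma\to L^q_\eta$ is bounded if and only if $U<\infty$ $\sigma$-almost everywhere and
    $$
    B=\left(\int_{Y_0}U(y)^{p'}N(y)^{r-p'}\,d\sigma(y)\right)^{\frac1r}<\infty.
    $$
In this case $\|T\|\asymp B$.
\end{theorem}

Applying Theorems~\ref{th:main} and~\ref{th:upper} to the kernel $e^{xy}$ on $(0,\infty)\times(-\infty,0)$ solves the problem for the Laplace transform.

\begin{corollary}\label{co:laplace}
Let $1<p,q<\infty$ and let $\nu,\eta:(0,\infty)\to(0,\infty)$ be measurable. Put $W=\LL(\eta)$ and, if $W$ is finite,
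    $$
    N(y)=W(qy)^{-\frac1{q'}}\left(\int_0^\infty W(t+(q-1)y)^{p'}\nu(t)^{1-p'}\,dt\right)^{\frac1{p'}},\quad y>0.
    $$
\begin{itemize}
\item[(i)] If $p\le q$, then $\LL:L^p_\nu\to L^q_\eta$ is bounded if and only if
    $$
    \sup_{a,b>0}e^{ab}\left(\int_a^\infty e^{-qbx}\eta(x)\,dx\right)^{\frac1q}
    \left(\int_0^b e^{-p'ay}\nu(y)^{1-p'}\,dy\right)^{\frac1{p'}}<\infty,
    $$
and this happens if and only if $W$ is finite and $N$ is bounded.
\item[(ii)] If $q<p$, then $\LL:L^p_\nu\to L^q_\eta$ is bounded if and only if $W$ is finite and
    $$
    \int_0^\infty W(qy)^{\frac{p'}q}N(y)^{r-p'}\nu(y)^{1-p'}\,dy<\infty.
    $$
\end{itemize}
\end{corollary}

The theorems apply equally to convolution with a Gaussian and to diffusion semigroups. For example, let $h_t(x,y)$ be the transition density of a one-dimensional diffusion with respect to its speed measure, and let $1<p\le2$. By Theorem~\ref{th:main}, the norm of the transition operator from $L^p$ to $L^2$ is comparable to $\sup_y h_{2t}(y,y)^{-1/2}\|h_{2t}(y,\cdot)\|_{L^{p'}}$, uniformly in $t$ and in the diffusion.

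Behind both theorems is a discrete criterion, which also covers $0<q\le1$. Regard $\pi_y$ as a measure on $\R$, and set
    $$
    \e=\frac1{4\Lambda^q},\qquad
    t_y(x)=\min\left\{\pi_y((-\infty,x]),\,\pi_y([x,\infty))\right\},\quad x\in\R.
    $$
The set $I_y=\{x:t_y(x)\ge\e\}$ is the compact interval between the lower and upper $\e$-quantiles of $\pi_y$. Fix a maximal family $\mathcal F$ of pairwise disjoint intervals of the form $I_y$, and let $E$ be the set of their endpoints. This is the grid mentioned above, and it does not depend on $\sigma$ or $p$. For $e\in E$, put
    $$
    P_e=\{y\in Y_0:t_y(e)\ge\e^2\},\qquad
    \lambda_e=\left(\int_{P_e}U^{p'}\,d\sigma\right)^{\frac1{p'}}.
    $$

\begin{theorem}\label{th:discrete}
Let $1<p<\infty$, $0<q<\infty$ and $K\in\TP_\Lambda$. Then $T:L^p_\sigma\to L^q_\eta$ is bounded if and only if $U<\infty$ $\sigma$-almost everywhere and $\lambda=(\lambda_e)\in\ell^r(E)$. In this case $\|T\|\asymp\|\lambda\|_{\ell^r}$. If $q\ge1$, then a bounded $T$ is compact if and only if $\lambda\in c_0(E)$.
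\end{theorem}

Several ingredients have precedents. A curve of medians, called a fairway, was used by Stepanov and Ushakova \cite{SU} for operators with variable limits. Blocks adapted to a weight appear in the discretization method of Gogatishvili and Pick \cite{GP} and in Lusky's work on weighted spaces of analytic functions \cite{Lusky}. Proposition~\ref{pr:blocks} below is modelled on the estimate of Mateljevi\'c and Pavlovi\'c \cite{MP} for power series with positive coefficients. That total positivity orders the tails of a family of distributions is classical \cite{Karlin}. We do not determine best constants, our criterion for $q\le1$ is only a discrete one, and we claim nothing in several variables.

As usual, $p'=p/(p-1)$, and $0\cdot\infty=0$. We write $A\lesssim B$ or $B\gtrsim A$ if $A\le CB$ with $C$ depending only on $p$, $q$ and $\Lambda$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$.

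\section{Proof of Theorem~\ref{th:main}}

Unless stated otherwise, in this section $1<p<\infty$, $0<q<\infty$ and $K\in\TP_\Lambda$. We first record some elementary facts. For a probability measure $\pi$ on $\R$ and $t\ge0$, each of the sets $\{x:\pi((-\infty,x])\le t\}$ and $\{x:\pi([x,\infty))\le t\}$ has measure at most $t$. Hence
    \begin{equation}\label{eq:depth}
    \pi_y(\{x:t_y(x)\le t\})\le2t,\quad y\in Y_0,\quad t\ge0.
    \end{equation}
Writing $I_y=[a_y,b_y]$, we have
    \begin{equation}\label{eq:quantile}
    \pi_y((-\infty,a_y))\le\e,\quad \pi_y((b_y,\infty))\le\e,\quad \pi_y(I_y)\ge\tfrac12.
    \end{equation}
In particular $\eta(I_y\cap X)>0$, so $\mathcal F$ and $E$ are countable. The sets $P_e$ are Borel by Tonelli's theorem.

Let $n(x,x')\in\{0,1,\dots,\infty\}$ be the number of points of $E$ in the closed interval with endpoints $x$ and $x'$. Counting separately on the two sides of $x$ gives
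    \begin{equation}\label{eq:two}
    \#\{e\in E:n(x,e)=m\}\le2,\quad x\in\R,\quad m=1,2,\dots.
    \end{equation}
The next lemma is our substitute for the regularity of the weights.

\begin{lemma}\label{le:decay}
The following assertions hold:
\begin{itemize}
\item[(i)] $1\le\sum_{e\in E}\chi_{P_e}\lesssim1$ on $Y_0$;
\item[(ii)] $\pi_y(\{x:n(x,e)\ge m\})\lesssim3^{-m/2}$ for all $e\in E$, $y\in P_e$ and $0\le m\le\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be Borel sets with $x\le x'$ for all $x\in A$ and $x'\in A'$. Raising \eqref{eq:TP} to the power $q$ and integrating over $A\times A'$, we get
    \begin{equation}\label{eq:sets}
    \pi_{y'}(A)\pi_y(A')\le\Lambda^q\pi_y(A)\pi_{y'}(A'),\quad y\le y'.
    \end{equation}
If $y\le z$, then the choice $A=I_z$, $A'=(b_z,\infty)$ and \eqref{eq:quantile} give $\pi_y((b_z,\infty))\le2\Lambda^q\e\,\pi_y(I_z)=\frac12\pi_y(I_z)$. The case $y\ge z$ is symmetric. Therefore
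    \begin{equation}\label{eq:third}
    \begin{split}
    \pi_y((b_z,\infty))&\le\tfrac13\,\pi_y([a_z,\infty)),\quad y\le z,\\
    \pi_y((-\infty,a_z))&\le\tfrac13\,\pi_y((-\infty,b_z]),\quad y\ge z.
    \end{split}
    \end{equation}

Suppose that $I_{z_1},\dots,I_{z_k}$ are pairwise disjoint, listed from left to right, and contained in an open interval $(x,x')$. Then $z_1<\dots<z_k$. Indeed, if $z_{i+1}\le z_i$, then \eqref{eq:third} would give $\pi_{z_{i+1}}(I_{z_{i+1}})\le\frac13$, contrary to \eqref{eq:quantile}. Given $y\in Y_0$, let $j$ be the number of indices $i$ with $z_i\le y$. Apply the second inequality in \eqref{eq:third} successively to $z_1,\dots,z_j$, and the first one to $z_k,\dots,z_{j+1}$. This yields
    $$
    \pi_y((-\infty,x])\le3^{-j}\quad\text{and}\quad\pi_y([x',\infty))\le3^{-(k-j)},
    $$
and so $t_y(x)t_y(x')\le3^{-k}$. At most four points of $E$ belong to members of $\mathcal F$ that contain $x$ or $x'$. Hence at least $(n(x,x')-4)/2$ members of $\mathcal F$ lie strictly between $x$ and $x'$, and we conclude that
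    \begin{equation}\label{eq:product}
    t_y(x)t_y(x')\le9\cdot3^{-n(x,x')/2},\quad x,x'\in\R,\quad y\in Y_0.
    \end{equation}
For $y\in P_e$ this gives $t_y(x)\le9\e^{-2}3^{-n(x,e)/2}$, and (ii) follows from \eqref{eq:depth}. If $y\in P_e\cap P_{e'}$, then $n(e,e')\lesssim1$ by \eqref{eq:product}, and \eqref{eq:two} gives the upper bound in (i).

It remains to show that the sets $P_e$ cover $Y_0$. Let $y\in Y_0$. By maximality, $I_y$ meets some $I_z\in\mathcal F$. Assume that $y\le z$. Since $b_y\ge a_z$, we have $\pi_y([a_z,\infty))\ge\e$. Moreover, \eqref{eq:sets} with $A=(-\infty,a_z]$ and $A'=(a_z,\infty)$ gives $\e(1-\pi_y(A))\le\Lambda^q\pi_y(A)$, whence $\pi_y(A)\ge\e/(\Lambda^q+\e)\ge\e^2$. Thus $y\in P_{a_z}$. If $y\ge z$, the symmetric argument shows that $y\in P_{b_z}$.
\end{proof}

Within one set $P_e$, the functions $u_y$ are essentially monotone in $y$ on each side of $e$.

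\begin{lemma}\label{le:comparison}
Let $y,y'\in P_e$ and $y\le y'$. Then $u_y\lesssim u_{y'}$ on $X\cap[e,\infty)$ and $u_{y'}\lesssim u_y$ on $X\cap(-\infty,e]$.
\end{lemma}

\begin{proof}
If $x\le e\le x'$, then $u_{y'}(x)u_y(x')\le\Lambda u_y(x)u_{y'}(x')$ by \eqref{eq:TP}. Taking $L^q_\eta$-norms over $x\le e$ gives $\e^{2/q}u_y(x')\le\Lambda u_{y'}(x')$. Taking them over $x'\ge e$ gives $\e^{2/q}u_{y'}(x)\le\Lambda u_y(x)$.
\end{proof}

\subsection{Necessity}

The necessity of (ii) and (iii) does not depend on the order of $p$ and $q$.

\begin{proposition}\label{pr:necessity}
If $\|T\|<\infty$, then $M\le\Lambda\|T\|$ and $U<\infty$ $\sigma$-almost everywhere. If in addition $q>1$, then $N(y)\le\|T\|$ for all $y\in Y_0$.
\end{proposition}

\begin{proof}
Let $K(a,b)>0$. By \eqref{eq:TP},
    $$
    K(x,b)\int_{y\ge b}K(a,y)f(y)\,d\sigma(y)\le\Lambda K(a,b)T(f)(x),\quad x\ge a,\quad f\ge0.
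    $$
Taking $L^q_\eta$-norms, and then the supremum over $\|f\|_{L^p_\sigma}\le1$, we obtain
    \begin{equation}\label{eq:quadrant}
    \left(\int_{x\ge a}K(x,b)^q\,d\eta(x)\right)^{\frac1q}
    \left(\int_{y\ge b}K(a,y)^{p'}\,d\sigma(y)\right)^{\frac1{p'}}\le\Lambda K(a,b)\|T\|.
    \end{equation}
Thus $M\le\Lambda\|T\|$. The same argument gives \eqref{eq:quadrant} with the integrals taken over $x\le a$ and $y\le b$.

Suppose that $Z=\{U=\infty\}$ has positive $\sigma$-measure. By Tonelli's theorem there is $a\in X$ such that $Z_a=\{y\in Z:K(a,y)>0\}$ has positive measure. For almost every $b\in Z_a$, both $Z_a\cap(-\infty,b]$ and $Z_a\cap[b,\infty)$ have positive measure. For such a $b$, the two versions of \eqref{eq:quadrant} show that $U(b)<\infty$, which is a contradiction.

The last assertion follows by duality, because $\|u_y^{q-1}\|_{L^{q'}_\eta}=1$.
\end{proof}

\subsection{Sufficiency}

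We first compute, up to constants, the norm of every positive superposition of the functions $u_y$.

\begin{proposition}\label{pr:blocks}
Let $\mu$ be a $\sigma$-finite positive Borel measure on $Y_0$, and let $F(x)=\int_{Y_0}u_y(x)\,d\mu(y)$. Then
    $$
    \|F\|_{L^q_\eta}^q\asymp\sum_{e\in E}\mu(P_e)^q.
    $$
\end{proposition}

\begin{proof}
Empty sets $P_e$ are disregarded. For the upper bound we may assume that the sum is finite. Choose points $\alpha_e^j\le\beta_e^j$ of $P_e$ such that $P_e\cap[\alpha_e^j,\beta_e^j]$ increases to $P_e$ as $j\to\infty$, and put $v_e^j=u_{\alpha_e^j}+u_{\beta_e^j}$. By Lemma~\ref{le:comparison}, $u_y\lesssim v_e^j$ for $y\in P_e\cap[\alpha_e^j,\beta_e^j]$. Hence Lemma~\ref{le:decay}(i) and monotone convergence give
    $$
    F\lesssim\liminf_{j\to\infty}G_j,\quad\text{where}\quad G_j=\sum_{e\in E}\mu(P_e)v_e^j.
    $$
By Lemma~\ref{le:decay}(ii), $v_e^j$ vanishes $\eta$-almost everywhere on $\{n(\cdot,e)=\infty\}$. Therefore $G_j=\sum_{m\ge1}G_{j,m}$ almost everywhere, where
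    $$
    G_{j,m}=\sum_{e\in E}\mu(P_e)v_e^j\chi_{\{n(\cdot,e)=m\}}.
    $$
At each point this sum has at most two nonzero terms, by \eqref{eq:two}. So Lemma~\ref{le:decay}(ii) yields
    $$
    \|G_{j,m}\|_{L^q_\eta}^q
    \lesssim\sum_{e\in E}\mu(P_e)^q\int_{\{n(\cdot,e)=m\}}(v_e^j)^q\,d\eta
    \lesssim3^{-m/2}\sum_{e\in E}\mu(P_e)^q.
    $$
We sum over $m$, using the triangle inequality for $\|\cdot\|_{L^q_\eta}^{\min\{1,q\}}$, and apply Fatou's lemma. This proves the upper bound.

For the lower bound, use Lemma~\ref{le:decay}(ii) to fix $m_0=m_0(q,\Lambda)$ such that the sets
    $$
    X_e=\{x\in X:x\ge e,\ n(x,e)<m_0\}
    $$
satisfy $\pi_y(X_e)\ge\e^2/2$ for all $y\in P_e$. If $\alpha\in P_e$, then $F\gtrsim\mu(P_e\cap[\alpha,\infty))u_\alpha$ on $X_e$ by Lemma~\ref{le:comparison}. Integrating and taking the supremum over $\alpha\in P_e$, we get $\int_{X_e}F^q\,d\eta\gtrsim\mu(P_e)^q$. By \eqref{eq:two}, no point lies in more than $2m_0$ of the sets $X_e$, so summation over $e$ finishes the proof.
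\end{proof}

Assume for the moment that $U<\infty$ $\sigma$-almost everywhere. By Tonelli's theorem, the set $\{U=0\}$ contributes nothing to $T(f)$ outside an $\eta$-null set. Proposition~\ref{pr:blocks} with $d\mu=fU\,d\sigma$ thus gives
    \begin{equation}\label{eq:Tf}
    \|T(f)\|_{L^q_\eta}^q\asymp\sum_{e\in E}\left(\int_{P_e}fU\,d\sigma\right)^q,\quad f\ge0.
    \end{equation}
By H\"older's inequality and Lemma~\ref{le:decay}(i), the right hand side is at most
    $$
    \sum_{e\in E}\lambda_e^q\|f\chi_{P_e}\|_{L^p_\sigma}^q
    \le\|\lambda\|_{\ell^r}^q\left(\sum_{e\in E}\|f\chi_{P_e}\|_{L^p_\sigma}^p\right)^{\frac qp}
    \lesssim\|\lambda\|_{\ell^r}^q\|f\|_{L^p_\sigma}^q.
    $$
Consequently,
    \begin{equation}\label{eq:normupper}
    \|T\|\lesssim\|\lambda\|_{\ell^r}.
    \end{equation}

Now let $1<p\le q<\infty$, so that $r=\infty$. We bound $\lambda_e$ first in terms of $N$ and then in terms of $M$. Put
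    $$
    \rho(y,y')=\int_Xu_{y'}u_y^{q-1}\,d\eta,\quad y,y'\in Y_0.
    $$
Then
    \begin{equation}\label{eq:Nrho}
    N(y)^{p'}=\int_{Y_0}\rho(y,y')^{p'}U(y')^{p'}\,d\sigma(y').
    \end{equation}
If $y,y'\in P_e$, then Lemma~\ref{le:comparison} shows that $u_{y'}\gtrsim u_y$ on one of the two closed half-lines with endpoint $e$. That half-line has $\pi_y$-measure at least $\e^2$, so $\rho(y,y')\gtrsim1$. Hence
    \begin{equation}\label{eq:Nlower}
    \lambda_e\lesssim N(y),\quad y\in P_e.
    \end{equation}
Note that \eqref{eq:Nrho} and \eqref{eq:Nlower} hold for every $q>1$. By \eqref{eq:normupper} and \eqref{eq:Nlower}, (iii) implies (i), with $\|T\|\lesssim\sup_{Y_0}N$.

Next, let $b\in P_e$. The half-line $[e,\infty)$ has $\pi_b$-measure at least $\e^2$, while the set of points $x$ with $\pi_b([x,\infty))\le\e^2/2$ has $\pi_b$-measure at most $\e^2/2$. So there is $a\in X$ with $a\ge e$, $K(a,b)>0$ and $\pi_b([a,\infty))>\e^2/2$. In particular,
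    $$
    U(b)\lesssim\left(\int_{x\ge a}K(x,b)^q\,d\eta(x)\right)^{\frac1q}.
    $$
Let $y\in P_e$ and $y\ge b$. By \eqref{eq:TP}, $K(x,y)K(a,b)\le\Lambda K(x,b)K(a,y)$ for $x\le e$. Taking $L^q_\eta$-norms over $x\le e$ gives
    $$
    \e^{2/q}U(y)K(a,b)\le\Lambda U(b)K(a,y).
    $$
It follows that
    $$
    \left(\int_{P_e\cap[b,\infty)}U^{p'}\,d\sigma\right)^{\frac1{p'}}
    \lesssim\frac{U(b)}{K(a,b)}\left(\int_{y\ge b}K(a,y)^{p'}\,d\sigma(y)\right)^{\frac1{p'}}\lesssim M.
    $$
The supremum over $b\in P_e$ gives $\lambda_e\lesssim M$, and thus $\|T\|\lesssim M$ by \eqref{eq:normupper}.

Finally, we remove the assumption on $U$ from the last estimate. Let $\eta_j$ be finite restrictions of $\eta$, with compact support in $X$, that increase to $\eta$. Since $K$ is bounded on compact sets, the function $U$ associated with $\eta_j$ is finite everywhere. Replacing $\eta$ by $\eta_j$ does not increase $M$. Therefore $\|T(f)\|_{L^q_{\eta_j}}\lesssim M\|f\|_{L^p_\sigma}$ for all $j$, and monotone convergence gives $\|T\|\lesssim M$. Together with Proposition~\ref{pr:necessity}, this proves Theorem~\ref{th:main}. \qed

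\section{Proofs of Theorems~\ref{th:upper} and~\ref{th:discrete}}

By Proposition~\ref{pr:necessity}, we may assume in both proofs that $U<\infty$ $\sigma$-almost everywhere.

\begin{proof}[Proof of Theorem~\ref{th:discrete}]
The upper bound for the norm is \eqref{eq:normupper}. Conversely, let $\|T\|<\infty$. By \eqref{eq:Tf}, each functional $f\mapsto\int_{P_e}fU\,d\sigma$ is bounded on $L^p_\sigma$, so each $\lambda_e$ is finite. When $\lambda_e>0$, the function $f_e=(U/\lambda_e)^{p'-1}\chi_{P_e}$ satisfies
    $$
    \|f_e\|_{L^p_\sigma}=1\quad\text{and}\quad\int_{P_e}f_eU\,d\sigma=\lambda_e.
    $$
Put $f_e=0$ otherwise. Let $c=(c_e)$ be nonnegative and finitely supported, and let $f=\sum_ec_ef_e$. Then $\|f\|_{L^p_\sigma}\lesssim\|c\|_{\ell^p}$ by Lemma~\ref{le:decay}(i), and \eqref{eq:Tf} gives
    $$
    \left(\sum_{e\in E}(c_e\lambda_e)^q\right)^{\frac1q}\lesssim\|T(f)\|_{L^q_\eta}\lesssim\|T\|\,\|c\|_{\ell^p}.
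    $$
The diagonal operator $c\mapsto(c_e\lambda_e)$ from $\ell^p$ to $\ell^q$ has norm $\|\lambda\|_{\ell^r}$. Hence $\|\lambda\|_{\ell^r}\lesssim\|T\|$.

Now let $q\ge1$ and let $T$ be bounded. The unit vectors $f_e$ have supports of bounded overlap, so every sequence of distinct ones is weakly null. Since $\|T(f_e)\|_{L^q_\eta}\gtrsim\lambda_e$, compactness of $T$ implies $\lambda\in c_0(E)$. Conversely, let $\lambda\in c_0(E)$, let $E_0\subset E$ be finite, and put $S=\bigcup_{e\in E_0}P_e$. Since $\int_SU^{p'}d\sigma<\infty$, the map $y\mapsto K(\cdot,y)$ belongs to the Bochner space $L^{p'}_\sigma(S;L^q_\eta)$. Approximating it by simple functions shows that $f\mapsto T(f\chi_S)$ is compact. By \eqref{eq:normupper}, applied to the restriction of $\sigma$ to $Y\setminus S$, the distance from this operator to $T$ is at most a constant times $\|\lambda\|_{\ell^r(E\setminus E_0)}$. This tends to zero as $E_0$ exhausts $E$, so $T$ is compact.
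\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By Theorem~\ref{th:discrete}, it suffices to show that $B\asymp\|\lambda\|_{\ell^r}$. Observe that $r>p'$ because $q>1$. By \eqref{eq:Nlower} and Lemma~\ref{le:decay}(i),
    $$
    \sum_{e\in E}\lambda_e^r\lesssim\sum_{e\in E}\int_{P_e}U^{p'}N^{r-p'}\,d\sigma\lesssim B^r.
    $$

For the converse, let $y\in P_e$ and $y'\in P_{e'}$, and put $m=n(e,e')/2$. Every $x$ satisfies $n(x,e)\ge m$ or $n(x,e')\ge m$. By H\"older's inequality,
    $$
    \int_Au_{y'}u_y^{q-1}\,d\eta\le\pi_{y'}(A)^{\frac1q}\pi_y(A)^{\frac1{q'}}
    $$
for every Borel set $A\subset X$. Applying this to the sets $\{n(\cdot,e)\ge m\}$ and $\{n(\cdot,e')\ge m\}$, and using Lemma~\ref{le:decay}(ii), we find $\gamma=\gamma(p,q)\in(0,1)$ such that $\rho(y,y')^{p'}\lesssim\gamma^{n(e,e')}$. Therefore \eqref{eq:Nrho} gives
    $$
    N(y)^{p'}\lesssim\kappa_e,\quad y\in P_e,\quad\text{where}\quad
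    \kappa_e=\sum_{e'\in E}\gamma^{n(e,e')}\lambda_{e'}^{p'}.
    $$
The matrix $(\gamma^{n(e,e')})$ is symmetric, and its row sums are at most $2/(1-\gamma)$ by \eqref{eq:two}. By Schur's test, it is bounded on $\ell^{r/p'}(E)$. Since also $\lambda_e^{p'}\lesssim\kappa_e$, we conclude that
    $$
    B^r\le\sum_{e\in E}\int_{P_e}U^{p'}N^{r-p'}\,d\sigma
    \lesssim\sum_{e\in E}\lambda_e^{p'}\kappa_e^{\frac r{p'}-1}
    \lesssim\sum_{e\in E}\kappa_e^{\frac r{p'}}
    \lesssim\sum_{e\in E}\lambda_e^r.\qedhere
    $$
\end{proof}

\end{document}
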